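\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\h{\mathfrak h}
\def\al{\alpha}
\def\la{\lambda}
\def\RR{\mathcal R}
\def\SA{\mathcal S}
\def\BB{\mathcal B}
\def\tr{\mathop{\rm tr}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill$\square$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Classical $r$-matrix structures in elliptic Ruijsenaars-Schneider models\\
of arbitrary root systems}\\[10mm]
{\bf ABSTRACT}
\end{center}

\noindent
An explicit classical $r$-matrix with spectral parameters is obtained for the
elliptic Ruijsenaars-Schneider model of every reduced irreducible root system,
the exceptional ones included. It gives a quadratic Poisson bracket and is
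rational in the exponentials of the rapidities. The construction rests on a
uniqueness theorem for the commuting Hamiltonians and on a duality theorem,
which gives each of them a Lax pair. For the smallest Lax matrices of types
E$_6$, E$_7$, E$_8$, and for the half-spin Lax matrices of type D$_n$ with
$n\ge5$, a denominator is unavoidable: no $r$-matrix is holomorphic in the
rapidities.

\section{Introduction}

The Poisson brackets of the Lax matrix of the Ruijsenaars-Schneider
model~\cite{RS} of type A are governed by a quadratic $r$-matrix structure whose
coefficients depend only on the positions~\cite{AR0,NKSR,Su}. Avan and
Rollet~\cite{AR} found a quadratic structure for the hyperbolic BC$_N$ model
with one coupling. Their coefficients are ``doubly dynamical'': they are also
Laurent polynomials in the exponentials of the rapidities. They further proved a
uniqueness theorem, which relates the spectral invariants to the
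Koornwinder-van Diejen Hamiltonians by a triangular transformation. Elliptic
potentials and other root systems were left open.

The later work known to us on these questions concerns the classical series. The
rational BC$_n$ model with three couplings was treated in~\cite{Pu,GF}, the
trigonometric model with five couplings was obtained by reduction in~\cite{CR},
and the elliptic BC$_1$ model was studied in~\cite{MZ}. In the non-relativistic
case an elliptic BC$_n$ $r$-matrix appeared recently~\cite{DZ}. The
Lie-algebraic ansatz for position-dependent $r$-matrices is known to fail for
the exceptional algebras~\cite{FW}.

The models themselves exist for all root systems. Komori and
Hikami~\cite{KH,Ko} constructed the commuting elliptic Hamiltonians, and
Chalykh~\cite{Ch} constructed Lax matrices. Outside types A and BC, however,
\cite{Ch} provides elliptic Lax pairs only for the Hamiltonians attached to
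minuscule and quasi-minuscule coweights.

Three points are settled here. First, Theorem~\ref{main} gives a Lax pair for
every Hamiltonian, and an $r$-matrix for Chalykh's Lax matrices, for every
reduced irreducible root system. Second, Theorems~\ref{uniq} and~\ref{dual}
characterize the Hamiltonians by their analytic structure, and show that the
traces of the universal Lax matrices are triangular combinations of them. Both
results of~\cite{AR} thus acquire elliptic counterparts in every type.

The third point is the dependence on the rapidities. Our $r$-matrix has a
denominator involving them, which the one in~\cite{AR} does not have.
Theorem~\ref{nogo} shows that in type E this cannot be repaired. There are
points of phase space, with generic positions and spectral parameters, where
the $r$-matrix equation has no solution. No ansatz is made in this statement.

\section{The classical $r$-matrix structure}

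\subsection{The models and notations}

Let $R$ be a reduced irreducible root system of rank $n$ in a Euclidean space
with complexification $\h$. We write $W$ for its Weyl group, $\al_i$ for the
simple roots, $b_i$ for the fundamental coweights, and $P$, $P^\vee$, $Q^\vee$
for the weight, coweight and coroot lattices. For $\nu\in P^\vee$, let
$\Pi(\nu)$ be the set of points of $\nu+Q^\vee$ in the convex hull of $W\nu$.

Positions $q\in\h$ and rapidities $p\in\h$ obey $\{p_i,q_j\}=\delta_{ij}$ in
orthonormal coordinates. The spectral parameters form a third vector
$\xi\in\h$. Set
\[
q_\al=\pr{\al}{q},\qquad \xi_\al=\pr{\al^\vee}{\xi},\qquad
e^\nu=e^{\pr{\nu}{p}}.
\]
Let $\vartheta$ be the odd theta function of the lattice $\Gamma=\Z+\tau\Z$, and
\[
\sigma_\mu(x)=\frac{\vartheta(x-\mu)\,\vartheta'(0)}{\vartheta(x)\,\vartheta(-\mu)}
=-\sigma_x(\mu)=-\sigma_{-\mu}(-x).
\]
This function has residue $1$ at $x=0$ and period $1$, and it is multiplied by
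$e^{2\pi i\mu}$ under $x\mapsto x+\tau$. Moreover
$\sigma_\mu(x)\sigma_\mu(-x)=\wp(\mu)-\wp(x)$.

The couplings $m_\al$ are $W$-invariant. Throughout, we assume that no non-empty
sum of couplings, with repetitions allowed, lies in $\Gamma$. Put
\[
v_\al(q)=\sigma_{m_\al}(q_\al),\qquad
\Delta_\nu(q)=\prod_{\al>0}v_\al(q)^{\pr{\al}{\nu}},
\]
and define $v_\al(\xi)$, $\Delta_\nu(\xi)$ in the same way from $\xi_\al$. The
\emph{mirrors} are the hyperplanes $q_\al\in\Gamma$, or $\xi_\al\in\Gamma$.
\emph{Periodic} means invariant under $P^\vee+\tau P^\vee$ for a function of
$q$, and under $P+\tau P$ for a function of $\xi$. These translations act
transitively on each family of parallel mirrors.

We need the quantum operators to first order in $\hbar$. Let $t(\nu)$ act by
$\phi(q)\mapsto\phi(q+\hbar\nu)$, and let $\widehat W=W\ltimes t(P^\vee)$. For an
affine root $a=\al+k$ let $s_a$ be the reflection of $q$ in the hyperplane
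$q_\al+k\hbar=0$, and set
\[
\RR(a)=\sigma_{m_\al}(q_\al+k\hbar)-\sigma_{\xi_\al}(q_\al+k\hbar)\,s_a .
\]
Alcoves are drawn at $\hbar=1$, so that $t(\nu)$ moves points by $-\nu$. Given
$\hat w\in\widehat W$, take a minimal gallery from the fundamental alcove to its
image. Let $a^1,\dots,a^l$ be the walls crossed, each taken positive on the
fundamental alcove, and let $\al^1,\dots,\al^l$ be their linear parts. Put
$\RR_{\hat w}=\RR(a^1)\cdots\RR(a^l)$. We use two known
facts~\cite{KH}, \cite[Theorems 3.2, 5.1, 5.4]{Ko}.

\begin{itemize}
\item[(K1)] $\RR_{\hat w}$ does not depend on the gallery, and
$\RR(a)\RR(-a)=v_\al(\xi)v_{-\al}(\xi)$.
\item[(K2)] Let $\xi^0$ be defined by $\xi^0_{\al_i}=-m_{\al_i}$ for all $i$. For
dominant $b\in P^\vee$ and $\xi=\xi^0$, the operator $\RR_{t(b)}t(b)$ acts on
$W$-invariant functions as a $W$-invariant difference operator.
\end{itemize}

The classical limit consists in setting $\hbar=0$ in the coefficients and
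replacing $t(\nu)$ by $e^\nu$; then $W$ acts on $(q,p)$. The
\emph{Ruijsenaars-Schneider Hamiltonians} $H_b$ are the classical limits of the
difference operators in (K2). For minuscule $b$, for example,
\[
H_b=\sum_{\mu\in Wb}e^\mu\prod_{\pr{\al}{\mu}>0}v_\al(q).
\]

\subsection{The Lax operators}

This subsection follows~\cite{Ch}. Let $\hat w^\xi$ be the linear part of
$\hat w$, acting on functions of $\xi$. By (K1), the operators
\[
T_{\hat w}=\frac{\RR_{\hat w}}{\prod_r v_{\al^r}(\xi)}\;\hat w\,\hat w^\xi
\]
form a representation of $\widehat W$. Define
\[
U^\nu=T_{t(\nu)},\qquad Y^\nu=\Delta_\nu(\xi)\,U^\nu .
\]
These operators commute with functions of $\xi$ and are multiplicative in $\nu$.
One has $T_wU^\nu=U^{w\nu}T_w$ for $w\in W$, and $Y^b=\RR_{t(b)}t(b)$ for
dominant $b$.

A difference-reflection operator $X$ is identified with the $|W|\times|W|$
matrix of difference operators defined by $Xw=\sum_{w'}w'X_{w'w}$. In each entry
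we put the translations on the right, replace $t(\nu)$ by $e^\nu$, and expand:
$X=X^{(0)}+\hbar X^{(1)}+\cdots$. Then
\begin{equation}\label{star}
(XX')^{(1)}=X^{(0)}X'^{(1)}+X^{(1)}X'^{(0)}
+\sum_i\partial_{p_i}X^{(0)}\,\partial_{q_i}X'^{(0)}.
\end{equation}
The matrices $(Y^b)^{(0)}$ are the \emph{universal Lax matrices}. To reduce their
size, let $W_b$ be the stabilizer of the dominant coweight $b$, and let
$E_b\subset\C W$ be the space of left $W_b$-invariants. It has dimension $|Wb|$.
Let $\Xi_b$ be the set of $\xi$ off the mirrors such that
$\xi_{\al_i}=-m_{\al_i}$ whenever $s_i\in W_b$. It contains $\xi^0$.

\begin{lemma}\label{inv}
Suppose that $X(\xi)$ is holomorphic in $\xi$ off the mirrors and commutes with
$T_w$ for $w\in W_b$. Then $X^{(0)},X^{(1)},\dots$ preserve $E_b$ when
$\xi\in\Xi_b$.
\end{lemma}

\begin{pf}
For $s_i\in W_b$ we have $X(\xi)\,\RR(\al_i)s_i=\RR(\al_i)s_i\,X(s_i\xi)$. On
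$\Xi_b$, $\RR(\al_i)s_i=(1+s_i)\,v_{-\al_i}(q)$. Hence $(1-s_i)X(1+s_i)=0$.
\end{pf}

The lemma applies to $Y^b$, and the Lax matrix is
\[
L(\xi)=(Y^b)^{(0)}\big|_{E_b},\qquad \xi\in\Xi_b .
\]
For fundamental $b$ it has one spectral parameter. By (K1) it is invertible for
generic $\xi\in\Xi_b$.

\subsection{Computation of the classical $r$-matrix}

Write down the classical limit of the product $\RR_{t(b_k)}t(b_k)$ with the
symbols $q_\al$ and $\xi_\al$ exchanged, so that $W$ acts on $(\xi,p)$. Freeze
$q$ at a generic value, take the trace, and divide by $|W_{b_k}|$. The result is
a finite sum $F_k=\sum_\nu F_{k,\nu}(\xi)e^\nu$. Define
\[
\widehat F_k=\sum_\nu F_{k,\nu}(\xi)\,U^\nu .
\]
Section~\ref{hams} establishes the following properties (Lemma~\ref{trace} and
Theorem~\ref{dual}). The operator $\widehat F_k$ is holomorphic in $\xi$ off the
mirrors and commutes with all $T_w$, $w\in W$. Its expansion has the form
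\begin{equation}\label{expand}
\widehat F_k=I_k(q,p)\,{\bf 1}+\hbar\,M_k(\xi)+O(\hbar^2),
\end{equation}
with a \emph{scalar} leading term independent of $\xi$. The exponents of $I_k$
lie in $\Pi(b_k)$, and the coefficient of $e^{b_k}$ is $\Delta_{b_k}(q)$.
Finally, every $H_b$ is a polynomial in $I_1,\dots,I_n$.

By Lemma~\ref{inv}, $M_k(\xi)$ acts on $E_b$ for $\xi\in\Xi_b$. The matrix
$J_{ki}=\partial I_k/\partial p_i$ is generically invertible, because
$I_k\sim\Delta_{b_k}e^{b_k}$ as $p\to\infty$ in the dominant chamber. As usual,
$L_1=L\otimes1$ and $L_2=1\otimes L$.

\begin{theorem}\label{main}
For every $R$, every dominant $b\in P^\vee$ and all $\xi,\xi'\in\Xi_b$, one has
\begin{equation}\label{lax}
\{I_k,I_l\}=0,\qquad \{I_k,L(\xi)\}=[L(\xi),M_k(\xi)],
\end{equation}
and
\begin{equation}\label{rform}
\{L_1(\xi),L_2(\xi')\}=[r_{12}(\xi,\xi'),L_1(\xi)]-[r_{21}(\xi',\xi),L_2(\xi')],
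\end{equation}
where
\begin{equation}\label{rmat}
r_{12}(\xi,\xi')=\sum_{i=1}^nA_i(\xi)\otimes\frac{\partial L(\xi')}{\partial p_i},
\qquad A_i=\sum_{k=1}^n(J^{-1})_{ik}\,M_k .
\end{equation}
In particular all spectral invariants of $L(\xi)$ and $L(\xi')$ are in
involution.
\end{theorem}

\begin{pf}
The operators $\widehat F_k$, $\widehat F_l$ and $Y^b$ commute. By~\eqref{star}
and~\eqref{expand}, the terms of order $\hbar$ in their commutators
give~\eqref{lax}.

Let $K_{ki}=\partial I_k/\partial q_i$. The first equation in~\eqref{lax} says
that $JK^t=KJ^t$, so $S=J^{-1}K$ is symmetric. Multiplying the second by
$J^{-1}$ gives
\[
\partial_{q_i}L=[L,A_i]+\sum_jS_{ij}\,\partial_{p_j}L .
\]
Insert this in
$\{L_1,L_2\}=\sum_i(\partial_{p_i}L\otimes\partial_{q_i}L
-\partial_{q_i}L\otimes\partial_{p_i}L)$.
The terms containing $S$ cancel, and the others give~\eqref{rform}.
\end{pf}

With $c_{12}=\sum_iA_i\otimes L^{-1}\partial_{p_i}L$, the bracket takes the
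quadratic form considered in~\cite{AR}:
\[
\{L_1,L_2\}=L_1L_2\,(c_{21}-c_{12})+L_2\,c_{12}\,L_1-L_1\,c_{21}\,L_2 .
\]

\subsection{Comments}

The step from~\eqref{lax} to~\eqref{rform} is an elementary variant of the
Babelon-Viallet theorem~\cite{BV}; see also~\cite{Br}. The substance of
Theorem~\ref{main} lies in~\eqref{expand}. The same step applies to the Lax
pairs of~\cite{Ch} for the nine-coupling elliptic van Diejen model, where Lax
partners are already known for all Hamiltonians. Formula~\eqref{rmat} therefore
covers type BC$_n$ as well.

The only denominator of~\eqref{rmat} that involves the rapidities is $\det J$.
It can be moved off any point where $dI_1,\dots,dI_n$ are independent. To do so,
make a generic linear canonical change of $(q,p)$ before applying the proof.

For minuscule $b$ the factors of $\RR_{t(b)}$ contain no translations. Then
$\partial_{p_i}L=Lh_i$ with constant diagonal matrices $h_i$, and
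$c_{12}=\sum_iA_i\otimes h_i$. Replace each $M_k$ by its traceless part on $E_b$,
which does not affect the theorem. The traceless part of
$[\widehat F_k,\widehat F_l]=0$ at order $\hbar^2$ reads
$\{I_k,M_l\}-\{I_l,M_k\}+[M_k,M_l]=0$. The commuting vector fields
$D_i=\sum_k(J^{-1})_{ik}\{I_k,\cdot\,\}$ are the derivatives
$\partial/\partial q_i$ at fixed $I_1,\dots,I_n$, and in terms of them this
becomes
\[
[c_{12},c_{13}]+\sum_i\big(h_i^{(2)}D_ic_{13}-h_i^{(3)}D_ic_{12}\big)=0 .
\]
This has the form of the dynamical Yang-Baxter equation for the auxiliary
matrix $\bar r$ of~\cite{ACF}, with derivatives taken along the level sets.

\section{The canonical Hamiltonians}\label{hams}

\subsection{Preliminaries}

We expand the classical limit of $\RR_{t(\nu)}t(\nu)$, for any $\nu\in P^\vee$,
as a sum over folded paths, in the manner of~\cite{RY}. Use the gallery along the
segment from $o$ to $o-\nu$, where $o$ is a generic point of the fundamental
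alcove. We take $o$ so close to $0$ that the gallery does not change as $o$
tends to $0$ along a ray. The $\al^r$ are the roots with $\pr{\al}{\nu}>0$, each
occurring $\pr{\al}{\nu}$ times.

A term of the expansion chooses the reflection in the factors $r_1<\dots<r_k$. Put
\[
g_0=1,\qquad g_j=g_{j-1}s_{\al^{r_j}},\qquad g=g_k,\qquad
\beta_j=g_{j-1}\al^{r_j}.
\]
The term equals
\begin{equation}\label{term}
(-1)^k\prod_{\beta\in R}v_\beta(q)^{N_\beta}
\prod_{j=1}^k\sigma_{\xi_{\al^{r_j}}}(q_{\beta_j})\;e^{\nu'}g .
\end{equation}
Folding the segment at the chosen walls gives a path from $o$ to $go-\nu'$. It
has velocity $-g_j\nu$ for a time $t_j>0$, with $\sum_{j=0}^k t_j=1$. The integer
$N_\beta$ counts its crossings of the hyperplanes $\pr{\beta}{\cdot\,}\in\Z$ in
the decreasing direction. Consequently
\begin{align}
&\nu'+o-go=\textstyle\sum_j t_j\,g_j\nu,\label{P1}\\
&N_\beta-N_{-\beta}=\pr{\beta}{\nu'}\quad
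\mbox{if }\beta>0\mbox{ and }g^{-1}\beta>0,\label{P2}\\
&\textstyle\sum_j\xi_{\al^{r_j}}\,q_{\beta_j}=\pr{\xi-g\xi}{q}.\label{P3}
\end{align}
The last sum telescopes, since $g_{j-1}\xi-g_j\xi=\xi_{\al^{r_j}}\beta_j$.
Letting $o\to0$ in~\eqref{P1} shows that $\nu'\in\Pi(\nu)$. Each fold changes the
velocity, so~\eqref{P1} also gives $|\nu'|<|\nu|$ when $g=1$ and $k>0$.

We now specify the analytic structure of the Hamiltonians. Let $\BB_\al$ be the
ring generated by the $e^\nu$, by the meromorphic functions of $q$ with no pole
along $q_\al=0$, and by $(e^{\al^\vee}-1)/q_\al$. Let $\SA$ be the algebra of
$W$-invariant finite sums $H=\sum_{\nu\in P^\vee}h_\nu(q)e^\nu$, with
meromorphic coefficients, such that:
\begin{itemize}
\item[(i)] $h_\nu$ is holomorphic off the mirrors, and $h_\nu/\Delta_\nu$ is
periodic;
\item[(ii)] for each root $\al$ with $\pr{\al}{\nu}>0$, $h_\nu$ vanishes to order
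at least $\pr{\al}{\nu}$ along $q_\al\in m_\al+\Gamma$;
\item[(iii)] $H\in\BB_\al$ for each root $\al$.
\end{itemize}
The algebra $\SA^\vee$ is defined in the same way, with $\xi_\al$ in place of
$q_\al$. These are classical versions of the residue conditions
of~\cite{GKV,Ra}; rings like $\BB_\al$ occur in~\cite{BFM}.

Call a family $(K_b)$ in $\SA$, indexed by the dominant coweights,
\emph{normalized} if the exponents of $K_b$ lie in $\Pi(b)$ and the coefficient
of $e^b$ is $\Delta_b$.

\begin{lemma}\label{trace}
For $\xi$ off the mirrors and any $\nu\in P^\vee$, the trace of
$(\RR_{t(\nu)}t(\nu))^{(0)}$ lies in $\SA$. For dominant $\nu=b$ these traces,
divided by $|W_b|$, form a normalized family. The same holds for $\SA^\vee$ after
exchanging $q_\al$ and $\xi_\al$.
\end{lemma}

\begin{pf}
The trace is the $W$-symmetrization of the terms~\eqref{term} with $g=1$. For
such a term, \eqref{P2} gives $N_\beta\ge\pr{\beta}{\nu'}$ for all roots, and
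\[
\prod_\beta v_\beta^{N_\beta}=\Delta_{\nu'}\prod_{\beta>0}(v_\beta v_{-\beta})^{N_{-\beta}}.
\]
By~\eqref{P3}, the product over $j$ in~\eqref{term} is periodic in $q$. This
proves (i) and (ii), which are preserved by $W$. Only the unfolded term has
$|\nu'|=|\nu|$, which gives the normalization.

For (iii), consider the free $\BB_\al$-module of rank $|W|$
\[
{\cal N}=\Big\{\sum_ww\,\phi_w:\ \phi_w\in\BB_\al,\ \
\phi_w\equiv\phi_{ws_\al}\bmod q_\al\BB_\al\Big\}.
\]
If $\phi$ is an exponential $e^\nu$, or a function of $q$ with no pole along
$q_\al=0$, then $s_\al\phi\equiv\phi$. Thus $\cal N$ is stable under $W$, under
the $e^\nu$, and under functions with no pole along any hyperplane $q_\beta=0$.

Up to such operators, $\RR(a)$ equals $q_\beta^{-1}(1-e^{k\beta^\vee}s_\beta)$,
where $\beta$ is the linear part of $a$ and $k\in\Z$. This operator sends
$(\phi_w)$ to
\[
\phi'_w=q_\gamma^{-1}\big(\phi_w-e^{k\gamma^\vee}\phi_{s_\beta w}\big),\qquad
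\gamma=w^{-1}\beta .
\]
If $\gamma\ne\pm\al$, then $q_\gamma$ is a unit of $\BB_\al$, and the conditions
on $\phi'_w$ follow from the preceding remark. If $\gamma=\pm\al$, the bracket
lies in $q_\al\BB_\al$, and
$\phi'_{ws_\al}=e^{-k\gamma^\vee}\phi'_w\equiv\phi'_w$. So the whole product
preserves $\cal N$, and its trace lies in $\BB_\al$.

The argument does not use (K1), and it is unchanged when $q_\al$ and $\xi_\al$
are exchanged.
\end{pf}

\subsection{Uniqueness theorem}

\begin{theorem}\label{uniq}
Every normalized family $(K_b)$ is a basis of $\SA$. Any two such families are
related by a unitriangular transformation with constant coefficients, and
$\SA$ is the polynomial algebra $\C[K_{b_1},\dots,K_{b_n}]$. The same holds for
$\SA^\vee$.
\end{theorem}

\begin{pf}
Let $0\ne H\in\SA$, and let $b$ be a dominant exponent of $H$ of maximal norm.
Fix $\al>0$ and put $k=\pr{\al}{b}$. The exponents of $H$ in $b+\Z\al^\vee$ are
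among $b,b-\al^\vee,\dots,b-k\al^\vee$. Suppose that their coefficients have a
pole of maximal order $N$ along $q_\al=0$. By (iii), the leading polar part is
divisible by $(e^{\al^\vee}-1)^N$. Hence $N\le k$.

Together with (i) and (ii), this shows that $h_b/\Delta_b$ is periodic and has no
poles. It is therefore a constant. Subtracting this multiple of $K_b$ removes the
orbit $Wb$ and changes only terms of smaller norm, with exponents in $\Pi(b)$.
Induction gives the first two claims. The third follows because the monomials in
$K_{b_1},\dots,K_{b_n}$ form a normalized family.
\end{pf}

\subsection{Duality theorem}

The idea of substituting Dunkl operators into a dual classical Hamiltonian is due
to Etingof, Felder, Ma and Veselov~\cite{EFMV}. Chalykh~\cite{Ch} carried it over
to the operators $U^\nu$ for the Hamiltonians mentioned in the introduction.
Conditions (i)--(iii) allow it to be done for the whole hierarchy.

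\begin{theorem}\label{dual}
For $F=\sum_\nu F_\nu(\xi)e^\nu\in\SA^\vee$, let
$\widehat F=\sum_\nu F_\nu(\xi)U^\nu$.
\begin{itemize}
\item[(a)] $\widehat F$ is holomorphic in $\xi$ off the mirrors and commutes with
$T_w$ for $w\in W$. Its classical limit is $I_F\,{\bf 1}$, where $I_F\in\SA$ does
not depend on $\xi$.
\item[(b)] The map $F\mapsto I_F$ is an algebra isomorphism $\SA^\vee\to\SA$ which
preserves normalized families. The Hamiltonians $H_b$ form a normalized family
in $\SA$.
\item[(c)] If $R$ is simply laced, with $\al^\vee=\al$, then $I_F=F|_{\xi=q}$.
\end{itemize}
\end{theorem}

\begin{pf}
(a) Commutation with $T_w$ follows from the $W$-invariance of $F$. Write
\begin{equation}\label{tilde}
\widehat F=\sum_\nu\widetilde F_\nu(\xi)\,\RR_{t(\nu)}t(\nu),\qquad
\widetilde F_\nu=F_\nu\prod_{\pr{\al}{\nu}>0}v_\al(\xi)^{-\pr{\al}{\nu}} .
\end{equation}
By (i) and (ii), $\widetilde F_\nu$ is periodic and holomorphic off the mirrors.
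So $\widehat F$ is holomorphic there too.

Next take a generic point of the mirror $\xi_\al=0$. If $a$ has linear part
$\al$, then $\RR(a)/v_\al(\xi)$ tends to $s_a$ at this point. Hence all the
operators $C_{\hat w}$ defined by $T_{\hat w}=C_{\hat w}\hat w^\xi$ are regular
and invertible there. For a simple affine root $a$ with linear part $\pm\al$, we
also get $C_{s_a}=1$ on $\xi_\al=0$. Conjugation by the $T_{\hat w}$ extends this
to all affine roots. As $t(\al^\vee)$ is a product of two such reflections,
\[
U^{\al^\vee}=1\quad\mbox{on }\xi_\al=0 .
\]
By (iii), $\widehat F$ has no pole along $\xi_\al=0$.

Now let $\phi(\xi)$ be the coefficient of $e^{\nu'}g$ in the classical limit of
$\widehat F$, at a generic $q$. By~\eqref{tilde}, \eqref{term} and~\eqref{P3},
for $\omega\in P$,
\[
\phi(\xi+\omega)=\phi(\xi),\qquad
\phi(\xi+\tau\omega)=e^{2\pi i\pr{\omega}{q-g^{-1}q}}\,\phi(\xi).
\]
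So $\phi$ has no pole along any mirror, and it is entire. A Fourier mode
$e^{2\pi i\pr{\kappa}{\xi}}$, $\kappa\in Q^\vee$, can occur only if
$q-g^{-1}q\in\tau\kappa+Q^\vee$. Thus $\phi=0$ for $g\ne1$, and $\phi$ is constant
for $g=1$.

The classical limit is therefore a function $I_F(q,p)$. It commutes with each
$T_{s_i}$, so it is $W$-invariant and its matrix is scalar. Taking the trace
of~\eqref{tilde} and using Lemma~\ref{trace} gives $I_F\in\SA$.

(b) The map is clearly multiplicative. Let $F$ be the member of index $b$ of a
normalized family. The exponents of $I_F$ lie in $\Pi(b)$. Only the unfolded term
with $\nu=b$ contributes to $e^b$, and $\widetilde F_b=1$, so the coefficient is
$\Delta_b(q)$. By Theorem~\ref{uniq} the map is an isomorphism.

Set $\xi=\xi^0$ and apply~\eqref{tilde} to $\sum_{w\in W}w$. If
$\pr{\al_i}{\nu}<0$, then $t(\nu)$ has a reduced word ending in $s_i$. So
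$\RR_{t(\nu)}t(\nu)$ has the right factor $\RR(-\al_i)=v_{-\al_i}(q)(1-s_i)$, and
its contribution vanishes. Hence
\begin{equation}\label{tri}
I_F=\sum_{\nu\ {\rm dominant}}\widetilde F_\nu(\xi^0)\,H_\nu .
\end{equation}
This system is unitriangular. Inverting it shows that $(H_b)$ is a normalized
family in $\SA$.

(c) Evaluate $I_F$ at $\xi=q$. In every folded term~\eqref{term}, the factor with
$j=1$ is $\sigma_{q_{\beta_1}}(q_{\beta_1})=0$. The unfolded terms sum to $F$.
\end{pf}

\subsection{Comments}

This completes the proof of the properties used for Theorem~\ref{main}, with
$I_k=I_{F_k}$. It also shows that the traces of the universal Lax matrices satisfy
\[
\tr\big((Y^b)^{(0)}\big)^k=|W_b|\,H_{kb}+\sum_{\nu}c_\nu(\xi)\,H_\nu .
\]
Here $\nu$ runs over the dominant points of $\Pi(kb)$ other than $kb$, and the
$c_\nu$ do not depend on $q$ or $p$. Unlike the theorem of~\cite{AR},
Theorem~\ref{uniq} assumes neither Poisson commutativity nor a factorized form of
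the lower terms. Commutativity of $\SA$ is a consequence, by~\eqref{lax}.

\section{The dependence on the rapidities}

\subsection{Preliminaries}

From now on all objects are classical, and we drop the superscript $(0)$. Let $R$
be E$_6$, E$_7$, E$_8$, or D$_n$ with $n\ge5$, normalized by $\al^\vee=\al$. There
is one coupling $m$, and no non-zero multiple of it lies in $\Gamma$. Put
$f(x)=\wp(m)-\wp(x)$.

Number the nodes $0,\dots,n-1$, with Cartan matrix $(C_{jk})$. Node $0$ is the
branch node and $1,2,3$ are its neighbours. The leg starting at node $1$ has
length $d=2,3,4,1$ in the four cases respectively, and node $2$ has a further
neighbour $4$. Let $b$ be the fundamental weight at the end of the leg through
node $1$. The Lax matrix has size $27$, $56$, $240$ or $2^{n-1}$. We write it
$L(z)$, where
\[
\xi=\xi(z)=zb-m\rho,\qquad \rho=\textstyle\sum_kb_k .
\]

Introduce the variables
\[
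x_j=q_{\al_j},\qquad y^\nu=\Delta_\nu(q)e^\nu,\qquad \eta_j=y^{-\al_j}.
\]
They satisfy $\{\eta_j,\eta_k\}=0$ and $\{\eta_j,x_k\}=-C_{jk}\eta_j$. A bar omits
the component $0$, as in $\bar\eta=(\eta_j)_{j\ne0}$. We work near a \emph{base
point} at infinity in the rapidities:
\[
x_0=\tfrac12,\qquad \bar x\ \mbox{generic},\qquad \eta_0=u_*^{-2},\qquad
\bar\eta=0,\qquad\mbox{where }u_*^2=f(\tfrac12)\ne0 .
\]
Nearby points with all $\eta_j\ne0$ come from points of phase space.

We shall isolate $2\times2$ blocks of $L(z)$ and find where they are scalar. The
first two lemmas concern the universal matrices, with a spectral vector $\zeta$
off the mirrors. We write $\zeta_j=\zeta_{\al_j}$ and $s=s_{\al_0}$.

\begin{lemma}\label{block}
Near the base point, and locally in $\zeta$, there are a holomorphic
$2\times|W|$ matrix $\Psi$ and commuting holomorphic $2\times2$ matrices $\la_k$
such that $\Psi\,Y^{b_k}(\zeta)=y^{b_k}\la_k\Psi$. At $\bar\eta=0$, $\Psi$ is the
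projection on the coordinates $1,s\in W$, one has $\la_k={\bf 1}$ for $k\ne0$, and
\begin{equation}\label{lam}
\la_0=\begin{pmatrix}
1&-\eta_0\,\sigma_m(x_0)\,\sigma_{\zeta_0}(x_0)\\
-\sigma_{\zeta_0}(-x_0)/\sigma_m(x_0)&\eta_0f(x_0)
\end{pmatrix},\qquad \det\la_0=\eta_0f(\zeta_0).
\end{equation}
\end{lemma}

\begin{pf}
Let $\nu$ be dominant and $Z^\nu=y^{-\nu}Y^\nu(\zeta)$, where $y^{-\nu}$
multiplies each matrix entry. The term~\eqref{term} contributes to the entry
$(gw,w)$, with exponent $(gw)^{-1}\nu'\in\Pi(\nu)$. So $Z^\nu$ is polynomial in
$\eta$. A contribution survives at $\bar\eta=0$ only if its exponent lies in
$\nu+\Z\al_0$.

Put $\nu_*=\sum_{k\ne0}b_k$. In the block with rows and columns $1,s$, a
surviving term has $g\in\{1,s\}$ and $\nu'\in\nu+\Z\al_0$. Pairing~\eqref{P1}
with $\nu_*$ gives $\sum_jt_j\pr{\nu_*}{\nu-g_j\nu}=0$. Each $\nu-g_j\nu$ is a sum
of positive roots, so it is a multiple of $\al_0$. Therefore all folds are at
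walls with linear part $\al_0$.

If $\pr{\al_0}{\nu}=0$ there is no such wall, and the block of $Z^\nu$ is the
identity. If $\nu=b_0$ there is exactly one. The other crossings then involve
only positive roots different from $\al_0$, so~\eqref{P2} determines their
factors. The two surviving terms are
\[
y^{b_0}-\sigma_{\zeta_0}(x_0)\,\sigma_m(x_0)\,y^{sb_0}\,s .
\]
Their matrix on $1,s$ is $y^{b_0}$ times~\eqref{lam}.

Now take $\nu=\nu_*$ and any entry. A surviving exponent equals $\nu_*$, because
$\nu_*\perp\al_0$. So $\nu'$ is a vertex of the convex hull of $W\nu_*$. For
dominant $\nu$ the last time $t_k$ stays bounded below as $o\to0$,
so~\eqref{P1} forces $\nu'=g\nu_*$. Hence $w\nu_*=\nu_*$, that is, $w\in\{1,s\}$.
Thus
\[
Z^{\nu_*}\big|_{\bar\eta=0}=\begin{pmatrix}{\bf 1}&0\\ {*}&0\end{pmatrix}.
\]
Take for the rows of $\Psi$ the basis of the left spectral subspace of
$Z^{\nu_*}$, for the two eigenvalues near $1$, which is the identity in the
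columns $1,s$. This subspace is invariant under all $Z^{b_k}$, and the lemma
follows.
\end{pf}

Write $I_k=y^{b_k}\Phi_k(x,\eta)$. The $\Phi_k$ are polynomials in $\eta$, and by
(ii) their coefficients are holomorphic off the mirrors. A term of degree at most
one in $\bar\eta$ has its exponent on a face of $\Pi(b_k)$ spanned by $\al_0$ and
one other simple root. Such a face consists of a single minuscule or trivial
orbit of type A$_2$ or A$_1\times$A$_1$. Its coefficients are thus fixed by
$W$-invariance. With $f_j=f(x_j)$ and $f_{0j}=f(x_0+x_j)$, we get, up to
$O(\bar\eta^2)$,
\[
\Phi_0=1+\eta_0f_0+\eta_0\sum_{j=1}^3\eta_jf_jf_{0j},\qquad
\Phi_j=1+\eta_j(f_j+\eta_0f_0f_{0j})\quad(j=1,2,3),
\]
and $\Phi_j=1+\eta_jf_j$ for $j\ge4$. Near the base point we replace $\eta$ by the
coordinates
\[
u=(\eta_0\Phi_1\Phi_2\Phi_3)^{-1/2}\approx u_*,\qquad
\delta_j=\eta_j\,u^{C_{j0}}\prod_{k\ne0}\Phi_k^{-C_{jk}}\quad(j\ne0).
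\]
In these coordinates the function $G=u\Phi_0$ is
\begin{equation}\label{G}
G(x,u,\delta)=u+\frac{f_0}{u}
+\sum_{j=1}^3\delta_j\Big(f_jf_{0j}-f_0f_j-\frac{f_0^2f_{0j}}{u^2}\Big)+O(\delta^2).
\end{equation}

At $\delta=0$, $G$ has a non-degenerate critical point in $(x_0,u)$ at
$(\frac12,u_*)$. It continues to a critical point $x_0=X(\bar x,\delta)$,
$u=\Upsilon(\bar x,\delta)$. This holds near any $\bar x$ such that
$(\frac12,\bar x)$ is off the mirrors. To first order,
$\partial_{x_0}G=0$ reads
\[
f''(\tfrac12)\,(X-\tfrac12)/u_*
+\sum_{j=1}^3\delta_j\big(f(x_j)-f(\tfrac12)\big)f'(x_j+\tfrac12)=0 .
\]
Put $e_1=\wp(\frac12)$. The identity
$(\wp(x)-e_1)(\wp(x+\frac12)-e_1)=\frac12\wp''(\frac12)$ turns this into
\begin{equation}\label{X}
X(\bar x,\delta)=\frac12-\frac{u_*}{2}\sum_{j=1}^3\varphi(x_j)\,\delta_j+O(\delta^2),
\qquad \varphi(x)=\frac{\wp'(x)}{\wp(x)-e_1}.
\end{equation}
The function $\varphi$ is odd, $\varphi(x+\frac12)=-\varphi(x)$, and
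$\varphi(m)\ne0$.

\begin{lemma}\label{scalar}
Work near the base point, with $\zeta$ near a point off the mirrors at which
$\zeta_0=\frac12$. The locus $\Sigma$ where $\la_0$ is scalar is given by
\begin{equation}\label{Sig}
x_0=X(\bar x,\delta),\qquad u=\Upsilon(\bar x,\delta),\qquad
\zeta_0=X(\bar\zeta,\delta).
\end{equation}
If $\pr{\al_0}{\mu}=1$, the three components of the traceless part of
$\la^\mu=\prod_k\la_k^{\pr{\al_k}{\mu}}$ vanish on $\Sigma$ and have independent
differentials there.
\end{lemma}

\begin{pf}
At the base point, \eqref{lam} is the identity. In the variables
$x_0,\zeta_0,\eta_0$, the differentials of its three traceless components are
non-zero multiples of $d(x_0-\zeta_0)$, $d(x_0+\zeta_0)$ and $d\eta_0$. So
$\Sigma$ has codimension three and is a graph over $(\bar x,\bar\zeta,\delta)$.

By Theorem~\ref{dual}(c), substituting $\zeta$ for $q$ and $Y^\nu(\zeta)$ for
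$y^\nu$ in $I_k$ gives $I_k{\bf 1}$. Applying $\Psi$, we obtain
\[
\la_k\,\Phi_k(\zeta,\hat\eta)=\Phi_k(x,\eta)\,{\bf 1},\qquad
\hat\eta_j=\eta_j\prod_k\la_k^{-C_{jk}},
\]
first for generic $\zeta$ and then by continuity. The $\la_k$ commute and are
close to ${\bf 1}$, so $(\zeta,\hat\eta)$ can be substituted in the power series
defining $u$, $\delta_j$ and $G$. The last identity shows that the results are
$u\la_0$, $\delta_j{\bf 1}$ and $G\,{\bf 1}$. Thus
\[
G(\zeta,u\la_0,\delta)=G(x,u,\delta)\,{\bf 1}.
\]
Differentiate this at fixed $\delta$, at a point of $\Sigma$ where
$u\la_0=\tilde u\,{\bf 1}$:
\[
G_u(\zeta,\tilde u,\delta)\,d(u\la_0)+G_x(\zeta,\tilde u,\delta)\cdot d\zeta
=G_u(x,u,\delta)\,du+G_x(x,u,\delta)\cdot dx .
\]
The traceless part gives $G_u(\zeta,\tilde u,\delta)=0$. Since $d\zeta$, $du$,
$dx$ are independent, the other derivatives vanish too. So both $(x_0,u)$ and
$(\zeta_0,\tilde u)$ are critical points, which gives~\eqref{Sig}. These equations
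also define a graph over $(\bar x,\bar\zeta,\delta)$, so they describe $\Sigma$
exactly.

Finally, $\la^\mu$ commutes with $\la_0$. Off $\Sigma$, its traceless part is
therefore a holomorphic multiple of that of $\la_0$. The factor extends across
$\Sigma$ by Hartogs' theorem, and it equals $1$ at $\bar\eta=0$.
\end{pf}

We return to $L(z)$. For $\mu\in Wb$ let $w_\mu$ be the shortest element with
$w_\mu\mu=b$. It is the minimal element of the coset $W_bw_\mu$, and $w_\mu^{-1}$
keeps the positive roots orthogonal to $b$ positive. If $\pr{\al_i}{\mu}>0$, then
$w_{s_i\mu}=w_\mu s_i$, and this element is longer than $w_\mu$.

Let $O=\{\mu\in Wb:\pr{\al_0}{\mu}\ge0\}$. Call a point \emph{separated} if all
$\eta_j\ne0$ and $|y^{\mu-\mu'}|\notin[1/c,c]$ for distinct $\mu,\mu'\in O$, where
$c$ is a large fixed constant. This is an open condition. Since
$\mu-\mu'\notin\Z\al_0$, it holds when $|\delta_j|=\epsilon^{a_j}$, with $\epsilon$
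small and the $a_j>0$ linearly independent over the rationals.

\begin{lemma}\label{split}
Let $z$ be near a value such that
\begin{equation}\label{gen}
\xi(z)_\al\notin\{0,m,-m\}+\Gamma\quad\mbox{whenever }\pr{\al}{b}\ne0 ,
\end{equation}
and let $\mu\in Wb$ satisfy $\pr{\al_0}{\mu}=1$. Near the base point there is a
holomorphic surjection $\Psi_\mu:E_b\to\C^2$ with
\[
\Psi_\mu L(z)=\ell_\mu\Psi_\mu,\qquad
\ell_\mu=\kappa_\mu(z)\,y^\mu\,\la^\mu\big|_{\zeta=w_\mu^{-1}\xi(z)},\qquad
\kappa_\mu(z)\ne0 .
\]
At each separated point, $\ker\Psi_\mu$ has an $L(z)$-invariant complement.
\end{lemma}

\begin{pf}
We construct $\Psi_\mu$ for every $\mu\in O$. Put $w=w_\mu$ and
$\zeta=w^{-1}\xi$. The relation $T_{w^{-1}}U^b=U^\mu T_{w^{-1}}$ gives
\[
C_{w^{-1}}(\zeta)\,U^b(\xi)=U^\mu(\zeta)\,C_{w^{-1}}(\zeta).
\]
The factors of $C_{w^{-1}}$ and $U^\mu$ involve only roots not orthogonal to
$\mu$, so they are regular by~\eqref{gen}. Let $\Psi_\mu$ be the restriction of
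$\Psi\,C_{w^{-1}}(\zeta)$ to $E_b$. The stated relation follows from
Lemma~\ref{block} by continuity in $\zeta$, with
$\kappa_\mu=\Delta_b(\xi)/\Delta_\mu(\zeta)$.

The element $C_{w^{-1}}$ is a non-zero multiple of $w^{-1}$, plus shorter
elements of $W$. Suppose $\pr{\al_0}{\mu}>0$. Then $w$ is the unique shortest
element of $W_bw\cup W_bws$. At $\bar\eta=0$, $\Psi_\mu$ therefore maps the sums
over these two cosets to non-zero multiples of the two coordinate vectors, and
it has rank $2$. If $\pr{\al_0}{\mu}=0$, the coset $W_bw$ shows that the rank is
at least $1$.

By~\eqref{lam} and~\eqref{gen}, each $\la^\mu$ with $\mu\in O$ is invertible near
the base point. So $L(z)$ has at least two eigenvalues of modulus comparable to
$|y^\mu|$ in the first case, and at least one in the second. At a separated point
these groups of eigenvalues are disjoint. The lower bounds add up to
$|Wb|=\dim E_b$, so they are equalities. The spectral subspace of the group $\mu$
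is the required complement.
\end{pf}

\subsection{Obstruction theorem}

\begin{theorem}\label{nogo}
Let $L(z)$ be the Lax matrix of size $27$, $56$ or $240$ of type {\rm E}$_6$,
{\rm E}$_7$ or {\rm E}$_8$, or a half-spin Lax matrix of type {\rm D}$_n$ with
$n\ge5$. There is a non-empty open set $\Omega\subset\h\times\C^2$ with the
following property. For every $(q,z,z')\in\Omega$ there is a $p\in\h$ such that
$L(z)$ and $L(z')$ are holomorphic near $(q,p)$, but no matrices $r,r'$ satisfy
\begin{equation}\label{none}
\{L_1(z),L_2(z')\}=[r,L_1(z)]-[r',L_2(z')]
\end{equation}
at $(q,p)$. In particular, no $r$-matrix is meromorphic in $(q,z,z')$ and entire
in $p$.
\end{theorem}

\begin{pf}
We make one block of $L(z)$ and one block of $L(z')$ scalar at the same point,
and show that their Poisson bracket contradicts~\eqref{none}.

\emph{The two blocks.} Let $\mu$ be $b$ minus the sum of the simple roots of the
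leg through node $1$. Let
\[
\mu'=s_4s_3s_2s_0\mu=\mu-\al_0-\al_2-\al_3-\al_4 .
\]
Then $\pr{\al_0}{\mu}=\pr{\al_0}{\mu'}=1$. The element $w=w_\mu$ is the product of
the reflections of that leg, taken from its end to $s_1$, and
$w'=w_{\mu'}=ws_0s_2s_3s_4$. One finds
\begin{align*}
w(\al_0+\al_1)&=\al_0,& w\al_2&=\al_2,& w\al_3&=\al_3,\\
w'\al_1&=\al_0,& w'\al_2&=\al_4,& w'(\al_0+\al_3)&=\al_2 .
\end{align*}
The roots $w\al_0$ and $w'\al_0$ have heights $d+1$ and $d+3$. For
$\zeta=w^{-1}\xi(z)$ and $\zeta'=w'^{-1}\xi(z')$ this gives
\begin{align*}
\zeta_0&=z-(d+1)m,&(\zeta_1,\zeta_2,\zeta_3)&=(-m-\zeta_0,\,-m,\,-m),\\
\zeta'_0&=z'-(d+3)m,&(\zeta'_1,\zeta'_2,\zeta'_3)&=(-m,\,-m,\,-m-\zeta'_0).
\end{align*}

Take $z,z'$ near the values at which $\zeta_0=\zeta_0'=\frac12$.
Condition~\eqref{gen} holds at these values. Indeed $\xi_\al\in\frac12+\Z m$ when
$\pr{\al}{b}=1$. The only root with $\pr{\al}{b}>1$ is the highest root of E$_8$,
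of height $29$, and for it $\xi_\al$ is $1-19m$ or $1-15m$.

\emph{Making both blocks scalar.} Given $\bar x$ and a small $\delta$, define
$x_0,u,z,z'$ by
\[
x_0=X(\bar x,\delta),\quad u=\Upsilon(\bar x,\delta),\quad
\zeta_0=X(\bar\zeta,\delta),\quad \zeta_0'=X(\bar\zeta',\delta).
\]
The last two equations are solved by the implicit function theorem.
By~\eqref{X}, at $\delta=0$,
\begin{equation}\label{jac}
\frac{\partial(x_0,z,z')}{\partial(\delta_1,\delta_2,\delta_3)}
=-\frac{u_*}{2}\begin{pmatrix}
\varphi(x_1)&\varphi(x_2)&\varphi(x_3)\\
\varphi(m)&-\varphi(m)&-\varphi(m)\\
-\varphi(m)&-\varphi(m)&\varphi(m)
\end{pmatrix}.
\end{equation}
The determinant is $\frac14u_*^3\varphi(m)^2\big(\varphi(x_1)+\varphi(x_3)\big)$,
which is non-zero for generic $\bar x$. So the map
$(\bar x,\delta)\mapsto(q,z,z')$ is a submersion near the base point. Let $\Omega$
be the image of the non-empty open set of separated points. It is open.

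\emph{The contradiction.} Fix one of these separated points. By
Lemma~\ref{scalar}, the blocks $\ell=\ell_\mu$ of $L(z)$ and $\ell'=\ell_{\mu'}$
of $L(z')$ are both scalar there. By Lemma~\ref{split} there is a map
$\iota:\C^2\to E_b$ with $\Psi_\mu\iota={\bf 1}$ and $L(z)\iota=\iota\ell$ at this
point. Differentiating $\Psi_\mu L=\ell\Psi_\mu$ gives
\[
\Psi_\mu\,dL(z)\,\iota=d\ell+[\ell,d\Psi_\mu\,\iota]=d\ell .
\]
The same holds for $L(z')$, with a map $\iota'$. Multiply~\eqref{none} by
$\Psi_\mu\otimes\Psi_{\mu'}$ on the left and by $\iota\otimes\iota'$ on the right.
The commutators become commutators with scalars, so~\eqref{none} implies
$\{\ell_1,\ell'_2\}=0$.

By Lemma~\ref{scalar}, at fixed $z$ the differentials of the entries of $\ell$
span a space containing $d(x_0-X)$ and $d(u-\Upsilon)$. The same is true for
$\ell'$. Hence~\eqref{none} implies $\{u-\Upsilon,\,x_0-X\}=0$. But up to
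$O(\bar\eta)$ we have $u=\eta_0^{-1/2}$, $\Upsilon=u_*$ and $X=\frac12$. The
brackets of $\eta$ and $x$ then give
\[
\{u-\Upsilon,\,x_0-X\}=u+O(\bar\eta),
\]
which is non-zero near the base point.
\end{pf}

\subsection{Comments}

For these Lax matrices, Theorem~\ref{nogo} excludes quadratic structures whose
coefficients depend only on the positions. It also excludes doubly dynamical ones
that are Laurent polynomials in the $e^\nu$, such as the BC$_N$ structure
of~\cite{AR}. The conclusion is unchanged by gauge transformations that are
holomorphic and invertible for all $p$, since they add to $dL$ only a commutator
with $L$.

The obstruction lies at critical points of $(I_1,\dots,I_n)$, where $\det J=0$.
The link between such points and multiple eigenvalues of a Lax matrix is known
for other systems~\cite{FR,Iz}. What matters here is that a single critical point
makes $L$ degenerate at two values of the spectral parameter, and that these
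values move independently. The last two rows of~\eqref{jac} are independent
because $\mu$ and $\mu'$ lie in different eight-element orbits of the subsystem
D$_4$, related by triality. The vector orbit of D$_n$ contains only one such
orbit, and the argument gives no obstruction for it.

Some questions remain. Theorem~\ref{main} covers F$_4$ and G$_2$, but we have not
decided whether a denominator is necessary in these two cases. We have not
treated the twisted models of~\cite{Ko}, which involve two isogenous elliptic
curves. Nor do we know a quantization of~\eqref{rmat}.

\end{document}
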